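\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\bm}{\mathbf m}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[On low moments of additive twists]{On low moments of additive twists of higher divisor functions and related multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $f$ be a multiplicative function, and consider the exponential sum
\[
    S_f(\alpha;X)=\sum_{n\le X}f(n)e(n\alpha).
\]
For $0<s\le 2$, Parseval's identity and H\"older's inequality give
\begin{equation}\label{eq:trivial}
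    \int_0^1|S_f(\alpha;X)|^s\,d\alpha\le\bigg(\sum_{n\le X}|f(n)|^2\bigg)^{s/2}.
\end{equation}
This is expected to be close to the truth unless $f$ has some additive structure (see \cite{P0,PR1}), but lower bounds are hard to come by. For the M\"obius and Liouville functions, Pandey and Radziwi\l\l{} \cite{PR1} proved that the $L^1$ norm is $\gg X^{1/4-\varepsilon}$. The Liouville case is studied further in \cite{LSW,KLSW}, and multiplicative functions with very small $L^1$ norm in \cite{PR2,BK}.

The natural test case is the $k$-fold divisor function $d_k$. Its moments of order $s>2$ are governed by the major arcs and were evaluated by Pandey \cite{P2}. For $s<2$ the answer has been known only when $k\le 2$. For $d=d_2$, after earlier bounds of Goldston and Pandey \cite{GP}, Pandey \cite{P1} proved that
\begin{equation}\label{eq:d2}
    \int_0^1|S_d(\alpha;X)|^s\,d\alpha\sim C_sX^{s/2}\qquad(0<s<2),
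\end{equation}
and Parry \cite{Pa} found a simpler proof of the order of magnitude for $s=1$. Thus \eqref{eq:trivial} is not sharp for $d$. For $k\ge3$, the bounds recorded in \cite{Pa} are
\begin{equation}\label{eq:known}
    \sqrt X\ll\int_0^1|S_{d_k}(\alpha;X)|\,d\alpha\ll\sqrt X(\log X)^{(k^2-1)/2},
\end{equation}
where the lower bound comes from Vaughan's method \cite{V}.

We determine the order of magnitude for every $k\ge3$. In contrast with \eqref{eq:d2}, it is the upper bound in \eqref{eq:known} that is correct. The result holds for a wide class of multiplicative functions. Say that a bounded function $a$ on the primes has \emph{mean} $M(a)$ if, for every $A>0$,
\[
    \sum_{p\le x}a(p)\log p=M(a)x+O_A\big(x(\log 2x)^{-A}\big)\qquad(x\ge1).
\]

\begin{theorem}\label{thm:main}
Let $f$ be multiplicative, with $|f(n)|\le d(n)^K$ for some constant $K$, and let $\chi$ be a Dirichlet character, possibly principal. Suppose that $f$, $f\bar\chi$ and $|f|^2$ have means, and put
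\[
    z=M(f),\quad z'=M\big((f-1)\bar\chi\big),\quad \nu=M(|f|^2),\quad \kappa=M\big(|f-1-\chi|^2\big).
\]
If $z,z'\notin\{0,-1,-2,\dots\}$ and $\kappa>0$, then for $0<s\le2$
\[
    \int_0^1|S_f(\alpha;X)|^s\,d\alpha\asymp X^{s/2}(\log X)^{s(\nu-1)/2}.
\]
In particular, \eqref{eq:trivial} is sharp up to a constant factor.
\end{theorem}

When $\chi=1$, the conditions are that $z\notin\{1,0,-1,\dots\}$ and $M(|f-2|^2)>0$. Let $d_z(n)$ be the $n$th coefficient of $\zeta(s)^z$, so that $d_z(p)=z$. We obtain the following.

\begin{corollary}\label{cor:divisor}
Let $z\in\CC\setminus\{2,1,0,-1,\dots\}$ and $0<s\le2$. Then
\[
    \int_0^1\bigg|\sum_{n\le X}d_z(n)e(n\alpha)\bigg|^s d\alpha\asymp X^{s/2}(\log X)^{s(|z|^2-1)/2}.
\]
In particular, this holds for $d_k$ for every integer $k\ge3$.
\end{corollary}

Here are some further cases, stated for $s=1$.

\begin{corollary}\label{cor:examples}
The integral $\int_0^1|S_f(\alpha;X)|\,d\alpha$ has order of magnitude
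\begin{enumerate}
\item $\sqrt X(\log X)^{-1/4}$, if $f$ is the indicator function of the sums of two squares;
\item $\sqrt X$, if $f(n)=z^{\Omega(n)}$ with $|z|=1$ and $z\ne\pm1$;
\item $\sqrt X$, if $f$ is completely multiplicative, $f(p)=-1$ on a union of reduced residue classes containing a proportion $\beta\notin\{0,\frac12,1\}$ of the primes, and $f(p)=1$ otherwise;
\item $\sqrt X(\log X)^{(k-1)/2}$, if $f(n)$ is the number of ideals of norm $n$ in an abelian number field of degree $k\ge3$.
\end{enumerate}
\end{corollary}

In each case the means exist by the prime number theorem in arithmetic progressions. For the first three, take $\chi=1$; then $M(f)$ equals $\frac12$, $z$ and $1-2\beta$ respectively. In the last, $f=1*\chi_2*\dots*\chi_k$ with distinct nonprincipal primitive characters $\chi_j$, and the choice $\chi=\chi_2$ gives $z=z'=1$, $\nu=k$, $\kappa=k-2$.

The proof is by duality. We construct a function $T$ that correlates with $S_f$ and whose fourth moment, unlike that of $S_f$, we can bound sharply. It is a weighted sum of bumps of width $1/X$ centred at the fractions $a/q$ with $X^{1/2+\delta}<q<X^{1/2+2\delta}$. The weight $w(q)$ does not depend on $a$, so the correlation with $S_f$ involves only Ramanujan sums and can be read off from an Euler product. The bumps overlap heavily, so we need cancellation among them. The denominators of the fractions near a given $\alpha$ are the values of a linear form at short vectors of $\ZZ^2$. We choose $w$ so that its values at distinct vectors behave like independent random variables of mean zero.

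We now make this precise. Put $L=\log X$ and $\delta=10^{-4}$. Let $W$ be a multiple of the modulus of $\chi$ that is divisible by all primes up to a large constant $p_0=p_0(K)$, chosen in Section \ref{sec:corr}. We regard $\chi$ as a character modulo $W$, which changes none of the means. For $p\nmid W$ and $q\in\ZZ$, let
\[
    u(p)=\big(\overline{f(p)}-1\big)\chi(p)-1,\qquad
    \psi_p(q)=\begin{cases}p&p\mid q,\\-1&p\nmid q.\end{cases}
\]
Note that $|u(p)|=|f(p)-1-\chi(p)|$. For squarefree $r$ coprime to $W$, put $u(r)=\prod_{p\mid r}u(p)$ and $\psi_r=\prod_{p\mid r}\psi_p$. All sums over $r$ are restricted to such integers. Let $F$ and $G$ be fixed smooth real functions, compactly supported in $(\frac12+\delta,\frac12+2\delta)$ and $(\frac1{100},\frac1{50})$ respectively, and let $\Phi(x)=\max(0,1-|x|)$. Define
\[
    w_0(q)=\sum_r\frac{u(r)\psi_r(q)}{r}\,G\Big(\frac{\log r}{L}\Big),\qquad w(q)=\bar\chi(q)w_0(q),
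\]
\[
    \omega\Big(\alpha;\frac aq\Big)=\frac Xq\,F\Big(\frac{\log q}{L}\Big)\Phi\Big(X\Big(\alpha-\frac aq\Big)\Big),\qquad
    T(\alpha)=\sum_{a/q\in\QQ}w(q)\,\omega\Big(\alpha;\frac aq\Big).
\]
Finally, fix a smooth function $V\ge0$, compactly supported in $(0,1)$ and not identically zero, and let
\[
    \tilde S(\alpha)=\sum_{(n,W)=1}f(n)V\Big(\frac nX\Big)e(n\alpha).
\]
Under the hypotheses of Theorem \ref{thm:main}, we prove two estimates.

\begin{proposition}\label{prop:fourth}
For all $F$ and $G$ as above,
\[
    \int_0^1|T(\alpha)|^4\,d\alpha\ll X^2L^{2\kappa+2}.
\]
\end{proposition}

\begin{proposition}\label{prop:corr}
There are $F$ and $G$ as above, and a constant $c\neq0$, such that
\[
    \int_0^1\tilde S(\alpha)T(\alpha)\,d\alpha=(c+o(1))XL^{z+z'+\kappa-1}.
\]
\end{proposition}

Section \ref{sec:lemmas} collects three lemmas. We deduce Theorem \ref{thm:main} from the propositions in Section \ref{sec:main}, and prove them in Sections \ref{sec:fourth} and \ref{sec:corr}.

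Several ingredients come from earlier work. Summing over $a$ to produce Ramanujan sums is the basis of Vaughan's argument \cite{V}, in which $q\ll\sqrt X$ and the arcs are disjoint. Harper and Soundararajan \cite{HS} bounded the $L^2$ norm on the minor arcs from below by correlating with a truncated divisor sum, and Mastrostefano \cite{Ma} carried this out for generalized divisor functions. The local computation in Section \ref{sec:fourth} resembles that of Montgomery and Vaughan \cite{MV} for moments of reduced residues. Our handling of smooth weights follows Green and Tao \cite[Appendix D]{GT}.

None of the conditions $z\ne0$, $z'\ne0$ and $\kappa>0$ can be dropped. For the first, take $f=\chi$ nonprincipal, and for the second take $f=\chi=1$; in both cases the $L^1$ norm is $O(\log X)$. For the third, take $f=d$ and $\chi=1$, and use \eqref{eq:d2}. We do not know what happens when $z$ or $z'$ is a negative integer. In particular, the theorem says nothing about the M\"obius and Liouville functions. Nor do we obtain an asymptotic formula for the moments.

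\subsection{Notation and conventions}

We write $e(x)=e^{2\pi ix}$, and $\Omega(n)$ for the number of prime factors of $n$ counted with multiplicity. The letter $p$ denotes a prime, $X$ is large, and $\varepsilon$ is an arbitrarily small positive number. Implied constants may depend on $f,\chi,s,\varepsilon$ and the fixed objects $W,F,G,V$. Fractions are in lowest terms with positive denominator. The Ramanujan sum is
\[
    c_q(n)=\sum_{\substack{a\bmod q\\(a,q)=1}}e\Big(\frac{an}{q}\Big).
\]
We put $\|g\|_s=(\int_0^1|g|^s)^{1/s}$ for $s>0$. The symbol $\int_{(1)}$ denotes integration upwards along the line of real part $1$. Logarithms and powers take their principal values.

\section{Standard technical lemmas}\label{sec:lemmas}

The first lemma describes sums over primes near the line of real part $1$.

\begin{lemma}\label{lem:primes}
Let $a(p)$ be bounded with mean $a$, and for $\Re\ell>0$ put
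\[
    P(\ell)=\sum_p\frac{a(p)}{p^{1+\ell/L}}-a\log L.
\]
As $L\to\infty$, the function $P(\ell)+a\log\ell$ converges locally uniformly to a constant. Moreover, for $\Re\ell\ge1$ and $j\ge1$,
\[
    P(\ell)\ll\log(2|\ell|),\qquad P^{(j)}(\ell)\ll_j|\ell|^{-j}\Big(1+\frac{|\ell|}{L}\Big)^{j+1}.
\]
\end{lemma}

\begin{proof}
Write $\sum_{p\le x}a(p)\log p=ax+R(x)$. For $\Re\xi>0$ let
\[
    E(\xi)=\sum_pa(p)p^{-1-\xi}+a\log\xi,
\]
so that $P(\ell)=E(\ell/L)-a\log\ell$. By partial summation,
\[
    E'(\xi)=-a-(1+\xi)\int_1^\infty R(x)x^{-2-\xi}\,dx.
\]
Hence $E^{(j)}(\xi)\ll_j1+|\xi|$ for $j\ge1$, and $E(\xi)$ has a limit as $\xi\to0$. This proves everything except the bound for $P(\ell)$ when $|\ell|>L$.

In that case put $\xi=\ell/L$ and $Y=\exp(2|\xi|)$. The primes $p\le Y$ contribute $O(\log 2|\xi|)$ to $\sum_pa(p)p^{-1-\xi}$. By partial summation, the others contribute
\[
    a\int_{\log Y}^\infty e^{-\xi t}\frac{dt}{t}+O\Big(\frac{|\xi|}{\log Y}\Big)\ll1.
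\]
Thus $P(\ell)\ll\log(2|\xi|)+\log L=\log(2|\ell|)$.
\end{proof}

Next we need the equidistribution of primitive lattice points in residue classes. Estimates of this kind are common in the study of Farey fractions (see \cite{BCZ}, for example).

\begin{lemma}\label{lem:primitive}
Let $Q\ge2$, and let $\mathcal D\subset[1,Q]^2$ be convex. Suppose that $A:\mathcal D\to\CC$ satisfies $|A|\le1$ and $|A(x)-A(y)|\le|x-y|/Q$. Let $g:(\ZZ/D\ZZ)^2\to\CC$ satisfy $|g|\le1$, and let $g_0$ be its average over the classes $(c',c'')$ with $\gcd(c',c'',D)=1$. Then
\[
    \sum_{\substack{m\in\mathcal D\cap\ZZ^2\\ m\text{ primitive}}}A(m)\big(g(m)-g_0\big)\ll D^2Q\log Q.
\]
\end{lemma}

\begin{proof}
Fix one such class $c$. If $m\equiv c\pmod D$, then any common divisor $h$ of the coordinates of $m$ is coprime to $D$. For $h\le Q$ coprime to $D$, the conditions $m\equiv c\pmod D$ and $h\mid m$ define a coset of $hD\ZZ^2$. Comparing with an integral, the sum of $A$ over the points of this coset in $\mathcal D$ is $(hD)^{-2}\int_{\mathcal D}A+O(Q/h)$. By M\"obius inversion, the sum of $A$ over the primitive points in the class $c$ is
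\[
    \frac1{D^2}\sum_{\substack{h\le Q\\(h,D)=1}}\frac{\mu(h)}{h^2}\int_{\mathcal D}A+O(Q\log Q).
\]
The main term does not depend on $c$. Multiply by $g(c)-g_0$ and sum over $c$.
\end{proof}

The last lemma records consequences of the spacing of fractions.

\begin{lemma}\label{lem:spacing}
Uniformly in $\alpha$,
\begin{equation}\label{eq:omega}
    \sum_{x\in\QQ}|\omega(\alpha;x)|\ll X^{\frac12+2\delta},\quad
    \sum_{x\in\QQ}\omega(\alpha;x)^2\ll XL,\quad
    \sum_{x\in\QQ}\omega(\alpha;x)^4\ll X^{2-2\delta}L.
\end{equation}
Also, for any fraction $a_0/q_0$ and any integer $h\ge1$,
\begin{equation}\label{eq:omegah}
    \sum_{\substack{a/q\in\QQ\\ h\mid aq_0-a_0q}}\omega\Big(\alpha;\frac aq\Big)^2\ll X^{1-2\delta}+\frac{XL}{h}.
\end{equation}
\end{lemma}

\begin{proof}
Since $(a_0,q_0)=1$, the condition $h\mid aq_0-a_0q$ says that $(a,q)$ is a multiple of $(a_0,q_0)$ modulo $h$. Any two fractions $a/q$, $a'/q'$ with this property therefore satisfy $h\mid aq'-a'q$. If they are distinct and $q,q'\le Y$, they are at least $h/Y^2$ apart. So at most $1+2Y^2/(hX)$ of them lie within $1/X$ of $\alpha$.

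Now use $\omega(\alpha;a/q)\ll X/q$ and sum over dyadic ranges of $q$ between $X^{1/2+\delta}$ and $X^{1/2+2\delta}$. This gives \eqref{eq:omegah}, and with $h=1$ it gives \eqref{eq:omega}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Assume Propositions \ref{prop:fourth} and \ref{prop:corr}. Write $S=S_f(\,\cdot\,;X)$ and $\sigma=X^{1/2}L^{(\nu-1)/2}$.

By Shiu's theorem \cite{Sh}, a multiplicative function $g$ with $0\le g(n)\le d(n)^{2K}$ satisfies
\[
    \sum_{n\le X}g(n)\ll\frac X{\log X}\exp\bigg(\sum_{p\le X}\frac{g(p)}p\bigg).
\]
Taking $g=|f|^2$, we find that
\begin{equation}\label{eq:upper}
    \|S\|_s\le\|S\|_2\ll\sigma\qquad(0<s\le2).
\end{equation}

For the lower bound, observe that $\tilde S$ is the convolution of $S$ with the kernel $\sum_{(n,W)=1}V(n/X)e(n\beta)$. This kernel has $L^1$ norm $O(1)$. Indeed, the condition $(n,W)=1$ is detected by a fixed linear combination of the characters $e(bn/W)$, and $\sum_nV(n/X)e(n\beta)\ll X(1+X|\beta|)^{-2}$ for $|\beta|\le\frac12$ by Poisson summation. By Young's and H\"older's inequalities and the two propositions,
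\[
    \|S\|_{4/3}\gg\|\tilde S\|_{4/3}\ge\frac1{\|T\|_4}\bigg|\int_0^1\tilde S(\alpha)T(\alpha)\,d\alpha\bigg|
    \gg X^{1/2}L^{\Re(z+z')+\frac{\kappa-3}{2}}.
\]
Expanding the square in the definition of $\kappa$ gives $\kappa=\nu+2-2\Re(z+z')$. The exponent of $L$ is therefore $(\nu-1)/2$, and $\|S\|_{4/3}\gg\sigma$.

This proves the theorem for $\frac43\le s\le2$. If $0<s<\frac43$, define $\theta\in(0,1)$ by $\frac34=\frac\theta s+\frac{1-\theta}2$. Then
\[
    \sigma\ll\|S\|_{4/3}\le\|S\|_s^\theta\,\|S\|_2^{1-\theta},
\]
and \eqref{eq:upper} gives $\|S\|_s\gg\sigma$. \qed

\section{Proof of Proposition \ref{prop:fourth}}\label{sec:fourth}

We first replace the weights $w(q)$ by random variables, and then estimate their mixed moments.

\subsection{Reduction to a random model}

For $1\le q\le X$ we have $|\psi_r(q)|=(r,q)$ and $\sum_{r\le X}(r,q)/r\ll d(q)L$. Hence $w(q)\ll X^\varepsilon$, and by \eqref{eq:omega}
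\begin{equation}\label{eq:Tsup}
    T(\alpha)\ll X^{\frac12+2\delta+\varepsilon}.
\end{equation}

Let $Q=\lfloor\sqrt X\rfloor$, and cut $[0,1]$ into the arcs between consecutive Farey fractions $b'/m'<b''/m''$ of order $Q$. Then $b''m'-b'm''=1$, and $m=(m',m'')$ runs exactly once over the primitive vectors with $1\le m',m''\le Q<m'+m''$. Call an arc \emph{good} if $m$ lies in the convex set
\[
    \mathcal D=\big\{(x,y):X^{1/2-9\delta}\le x,y\le Q<x+y\big\},
\]
and let $\mathcal G$ be the union of the good arcs. For each $n<X^{1/2-9\delta}$ there are at most $2n$ arcs with $\min(m',m'')=n$, each of length $O(1/(nQ))$. So the complement of $\mathcal G$ has measure $O(X^{-9\delta})$. By \eqref{eq:Tsup}, it contributes $O(X^{2-\delta+\varepsilon})$ to the fourth moment.

On a good arc, write
\[
    \alpha=\frac{b'}{m'}+\frac{\eta}{m'm''},\qquad 0\le\eta\le1,
\]
and put $b=(b',b'')$. Every fraction is uniquely of the form $x_v=(b\cdot v)/(m\cdot v)$, where $v=(v',v'')\in\ZZ^2$ is primitive and $m\cdot v>0$. This expression is in lowest terms, and
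\[
    x_v-\frac{b'}{m'}=\frac{v''}{m'(m\cdot v)},\qquad \frac{b''}{m''}-x_v=\frac{v'}{m''(m\cdot v)}.
\]
If $\omega(\alpha;x_v)\ne0$, then both differences are at most $2/(m'm'')$ in absolute value, and $m\cdot v\le X^{1/2+2\delta}$. It follows that
\begin{equation}\label{eq:vsize}
    |v'|,|v''|\le2X^{11\delta}.
\end{equation}
Moreover $\omega(\alpha;x_v)=\omega_{\eta,v}(m)$, where
\[
    \omega_{\eta,v}(m)=\frac{X}{m\cdot v}\,F\Big(\frac{\log(m\cdot v)}{L}\Big)\,
    \Phi\Big(\frac{X\eta}{m'm''}-\frac{Xv''}{m'(m\cdot v)}\Big)
\]
if $m\cdot v>0$, and $\omega_{\eta,v}(m)=0$ otherwise. Therefore
\begin{equation}\label{eq:unfold}
    \int_{\mathcal G}|T(\alpha)|^4d\alpha=\int_0^1\sum_{v_1,\dots,v_4}\ \sum_{\substack{m\in\mathcal D\cap\ZZ^2\\ m\text{ primitive}}}A(m)g(m)\,d\eta,
\end{equation}
where the $v_i$ run over the primitive vectors satisfying \eqref{eq:vsize}, and
\[
    A(m)=\frac1{m'm''}\prod_{i=1}^4\omega_{\eta,v_i}(m),\qquad
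    g(m)=w(m\cdot v_1)w(m\cdot v_2)\overline{w(m\cdot v_3)w(m\cdot v_4)}.
\]

Regard $m$ for a moment as a real variable in $\mathcal D$. The function $\omega_{\eta,v}$ vanishes unless $m\cdot v\ge\sqrt X$, so it is $O(\sqrt X)$. Where $m\cdot v\ge\sqrt X$, the argument of $\Phi$ has gradient $O(X^{-1/2+31\delta})$, and it follows that $\omega_{\eta,v}$ has Lipschitz constant $O(X^{31\delta})$. Hence $A\ll X^{1+18\delta}$, and $A$ has Lipschitz constant $O(X^{1/2+49\delta})$.

Let $\bm$ denote a collection of independent uniformly random primitive vectors, one modulo $W$ and one modulo each prime $p\nmid W$. Then $g(\bm)$ is a well defined random variable. On expanding the four factors $w$, we write $g$ as a sum of at most $X^{2/25}$ functions, each of which is $O(X^\varepsilon)$ and has period at most $WX^{2/25}$. We apply Lemma \ref{lem:primitive} to each of them, with $A$ divided by a constant multiple of $X^{1+49\delta}$. There are $O(X^{88\delta})$ quadruples $(v_i)$. So replacing $g(m)$ by $\EE g(\bm)$ in \eqref{eq:unfold} causes an error
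\[
    \ll X^{88\delta}\cdot X^{\frac2{25}+\varepsilon}\cdot X^{1+49\delta}\cdot X^{\frac4{25}}\cdot X^{\frac12}L\ll X^{9/5}.
\]
The factors of $g(\bm)$ involving $\chi$ are independent of the others, and their product has modulus at most $1$. Thus $|\EE g(\bm)|\le|\mathcal E(v_1,\dots,v_4)|$, where
\[
    \mathcal E(v_1,\dots,v_4)=\EE\Big[w_0(\bm\cdot v_1)w_0(\bm\cdot v_2)\overline{w_0(\bm\cdot v_3)w_0(\bm\cdot v_4)}\Big].
\]
Returning to the variable $\alpha$, we see that it suffices to prove, uniformly for $\alpha\in\mathcal G$, that
\begin{equation}\label{eq:model}
    \sum_{v_1,\dots,v_4}|\mathcal E(v_1,\dots,v_4)|\prod_{i=1}^4|\omega(\alpha;x_{v_i})|\ll X^2L^{2\kappa+2}.
\end{equation}
Here the $v_i$ run over the primitive vectors with $m\cdot v_i>0$ and $\omega(\alpha;x_{v_i})\ne0$.

\subsection{Proof of \eqref{eq:model}}

Write $x_{v_i}=a_i/q_i$. The matrix with rows $b$ and $m$ is unimodular, so $\det(v_i,v_j)=\pm(a_iq_j-a_jq_i)$. Both fractions lie within $1/X$ of $\alpha$, and hence
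\begin{equation}\label{eq:det}
    1\le|\det(v_i,v_j)|\le2X^{4\delta}\qquad\text{if }v_i\ne v_j.
\end{equation}

For $p\nmid W$ and nonempty $I\subset\{1,2,3,4\}$, put
\[
    \gamma_p(I)=p^{-|I|}\,\EE\prod_{i\in I}\psi_p(\bm\cdot v_i).
\]
The vectors modulo $p$ orthogonal to $\bm$ form a line, uniformly distributed among the $p+1$ lines through the origin. The value $\psi_p(\bm\cdot v_i)$ is $p$ if this is the line spanned by $v_i$, and $-1$ otherwise. Consequently:
\begin{enumerate}
\item[(a)] $\gamma_p(I)=0$ if $|I|=1$;
\item[(b)] $\gamma_p(I)=1/p$ if $I=\{i,j\}$ with $i\neq j$ and $v_i=v_j$;
\item[(c)] $\gamma_p(I)\ll1/p$ in all cases;
\item[(d)] $\gamma_p(I)\ll1/p^2$ if $p\nmid\det(v_i,v_j)$ for some $i,j\in I$.
\end{enumerate}
For (d), note that the product of the $\psi_p$ is $\pm1$ except on at most four lines, where its modulus is at most $p^{|I|-1}$. With $u_1=u_2=u$ and $u_3=u_4=\bar u$, independence gives
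\begin{equation}\label{eq:Eexpand}
    \mathcal E(v_1,\dots,v_4)=\sum_{r_1,\dots,r_4}\ \prod_{i=1}^4u_i(r_i)G\Big(\frac{\log r_i}L\Big)
    \prod_{p\mid r_1r_2r_3r_4}\gamma_p\big(\{i:p\mid r_i\}\big).
\end{equation}
We split the quadruples into three classes.

\smallskip
\emph{Some vector occurs exactly once.} Say it is $v_1$; the other cases are identical. Let $\Delta=\prod_{j=2}^4|\det(v_1,v_j)|$, so that $1\le\Delta\le X$. Take absolute values in \eqref{eq:Eexpand}, and insert the factor $(r_1/X^{1/100})^{1/2}$, which is at least $1$ on the support of $G$. The resulting sum is bounded by an Euler product over $p\le X$. The sets $I$ with $1\notin I$ contribute $O(1/p)$ to the factor at $p$, by (c). Those with $1\in I$ contribute $O(p^{-3/2})$ if $p\nmid\Delta$, by (a) and (d), and $O(1)$ if $p\mid\Delta$. Hence, for some constant $C$,
\[
    \mathcal E\ll X^{-1/200}\prod_{p\le X}\Big(1+\frac Cp\Big)\prod_{p\mid\Delta}C\ll X^{-1/200+\varepsilon}.
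\]
By \eqref{eq:omega}, these quadruples contribute $\ll X^{2+8\delta-1/200+\varepsilon}\ll X^2$ to \eqref{eq:model}.

\smallskip
\emph{All four vectors are equal.} Here (c) gives $\mathcal E\ll L^{O(1)}$. By \eqref{eq:omega}, the contribution is $\ll X^{2-2\delta}L^{O(1)}\ll X^2$.

\smallskip
\emph{Two distinct vectors $v,\tilde v$ each occur twice.} Whatever their order,
\[
    |\mathcal E(v_1,\dots,v_4)|\le\EE\,|w_0(\bm\cdot v)|^2|w_0(\bm\cdot\tilde v)|^2=\mathcal E(v,\tilde v,v,\tilde v).
\]
Let $\Delta=|\det(v,\tilde v)|$. By Fourier inversion,
\begin{equation}\label{eq:laplace}
    G(\rho)=\frac1{2\pi i}\int_{(1)}\tilde G(y)e^{-y\rho}\,dy,\qquad\text{where }\ \tilde G(y)=\int G(\rho)e^{y\rho}\,d\rho,
\end{equation}
and $\tilde G(y)$ decays faster than any power of $|y|$ on this line. Inserting this in \eqref{eq:Eexpand}, we obtain
\[
    \mathcal E(v,\tilde v,v,\tilde v)=\frac1{(2\pi i)^4}\int_{(1)^4}\prod_{i=1}^4\tilde G(y_i)
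    \prod_{p\nmid W}\bigg(1+\sum_{I\neq\emptyset}\gamma_p(I)\prod_{i\in I}\frac{u_i(p)}{p^{y_i/L}}\bigg)\,dy.
\]
By (a)--(d), the factor at $p$ is
\[
    1+\frac{|u(p)|^2}{p^{1+(y_1+y_3)/L}}+\frac{|u(p)|^2}{p^{1+(y_2+y_4)/L}}+O\Big(\frac1{p^2}+\frac{\mathbf 1_{p\mid\Delta}}p\Big).
\]
We use the inequality $|1+x|\le\exp(\Re x+|x|^2/2)$, and Lemma \ref{lem:primes} for $|u(p)|^2$, which has mean $\kappa$. They show that the Euler product is
\[
    \ll L^{2\kappa}|y_1y_2y_3y_4|^{O(1)}\exp\bigg(O\Big(\sum_{p\mid\Delta}\frac1p\Big)\bigg).
\]
The last factor is $\ll\prod_{p\mid\Delta}(1+p^{-1/2})$, so
\[
    \mathcal E(v,\tilde v,v,\tilde v)\ll L^{2\kappa}\sum_{h\mid\Delta}h^{-1/2}.
\]
We sum over $\tilde v$ using \eqref{eq:det} and \eqref{eq:omegah}, and then over $v$ using \eqref{eq:omega}. The contribution to \eqref{eq:model} is
\[
    \ll L^{2\kappa}\cdot XL\sum_{h\le2X^{4\delta}}h^{-1/2}\Big(X^{1-2\delta}+\frac{XL}h\Big)\ll X^2L^{2\kappa+2}.
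\]
This proves \eqref{eq:model}, and with it Proposition \ref{prop:fourth}. \qed

\section{Proof of Proposition \ref{prop:corr}}\label{sec:corr}

We first establish the asymptotic formula for arbitrary $F$ and $G$, with a constant that may vanish. We then show that $F$ and $G$ can be chosen so that it does not.

\subsection{The asymptotic formula}

The Fourier transform of $\Phi$ is $(\sin\pi x/\pi x)^2$. Put $U(x)=V(x)(\sin\pi x/\pi x)^2$, and let $\mathcal C=\int_0^1\tilde S(\alpha)T(\alpha)\,d\alpha$. Unfolding the sum over $a$ gives
\[
    \mathcal C=\sum_{(n,W)=1}f(n)U\Big(\frac nX\Big)\sum_q\frac{w(q)c_q(n)}{q}F\Big(\frac{\log q}L\Big).
\]
Let $U^*(\xi)=\int_0^\infty U(x)x^{\xi-1}dx$. This function is entire, it decays faster than any power in vertical strips, and $U^*(1)>0$. Define $\tilde F$ as in \eqref{eq:laplace}. In this section $s=(s_1,s_2,s_3)$ denotes a triple of complex variables. By Mellin inversion and \eqref{eq:laplace},
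\begin{equation}\label{eq:mellin}
    \mathcal C=\frac XL\cdot\frac1{(2\pi i)^3}\int_{(1)^3}e^{s_1}U^*\Big(1+\frac{s_1}L\Big)\tilde F(s_2)\tilde G(s_3)Z\Big(\frac sL\Big)\,ds,
\end{equation}
where
\[
    Z(\xi)=\sum_{(n,W)=1}\sum_q\sum_r\frac{f(n)c_q(n)\bar\chi(q)u(r)\psi_r(q)}{n^{1+\xi_1}q^{1+\xi_2}r^{1+\xi_3}}.
\]
This series has an Euler product over $p\nmid W$, with factors
\[
    Z_p(\xi)=\sum_{i,j\ge0}\frac{f(p^i)c_{p^j}(p^i)\bar\chi(p^j)}{p^{i(1+\xi_1)+j(1+\xi_2)}}\Big(1+\frac{u(p)\psi_p(p^j)}{p^{1+\xi_3}}\Big).
\]

Suppose that $\Re\xi_1,\Re\xi_2,\Re\xi_3\ge-\frac1{10}$. Since $|c_{p^j}(p^i)|\le p^{\min(i,j)}$, a term with $\max(i,j)=h$ is $\ll(h+1)^Kp^{-h+(2h+1)/10}$. The terms with $h\ge2$ therefore sum to $O(p^{-3/2})$. In the other four terms we use $c_p(1)=-1$ and $c_p(p)=p-1$. This gives
\begin{equation}\label{eq:local}
    Z_p(\xi)=1+\sum_{k=1}^6\frac{a_k(p)}{p^{1+\ell_k(\xi)}}+O(p^{-3/2}),
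\end{equation}
with the following linear forms $\ell_k$ and coefficients $a_k(p)$, the latter evaluated at $p$.
\[
\begin{array}{c|cccccc}
k&1&2&3&4&5&6\\ \hline
\ell_k(\xi)&\xi_1&\xi_2&\xi_1+\xi_2&\xi_3&\xi_2+\xi_3&\xi_1+\xi_2+\xi_3\\
a_k(p)&f&-\bar\chi&f\bar\chi&-u&-u\bar\chi&uf\bar\chi
\end{array}
\]
The same estimates show that $Z(\xi)$ converges absolutely when all $\Re\xi_i>0$, which justifies \eqref{eq:mellin}.

Set $a_k(p)=0$ for $p\mid W$. At the other primes,
\[
    u=\overline{f\bar\chi}-\chi-1,\qquad u\bar\chi=\bar f-1-\bar\chi,\qquad uf\bar\chi=|f|^2-f-f\bar\chi.
\]
So each $a_k(p)$ has a mean, which we call $a_k$. Also $a_4(p)+a_5(p)+a_6(p)=|u(p)|^2$ for $p\nmid W$. Let $\iota=1$ if $\chi$ is principal and $\iota=0$ otherwise. Then
\begin{equation}\label{eq:means}
    a_1=z,\qquad a_2=-\iota,\qquad a_3=z'+\iota,\qquad a_4+a_5+a_6=\kappa.
\end{equation}

The implied constant in \eqref{eq:local} depends only on $K$, and $Z_p(\xi)=1+O(p^{-7/10})$. Choose $p_0$ so that $|Z_p(\xi)-1|\le\frac12$ for $p>p_0$. Taking logarithms, we obtain, for $\Re\xi_i>0$,
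\[
    Z(\xi)=H(\xi)\exp\bigg(\sum_{k=1}^6\sum_p\frac{a_k(p)}{p^{1+\ell_k(\xi)}}\bigg).
\]
Here $\log H$ is a sum over $p$ of terms that are holomorphic and $O(p^{-7/5})$ for $\Re\xi_i>-\frac1{10}$. Thus $H$ is holomorphic, bounded and nonvanishing in that region. Let $P_k$ be the function attached to $a_k(p)$ in Lemma \ref{lem:primes}, and put
\[
    Y_L(s)=U^*\Big(1+\frac{s_1}L\Big)H\Big(\frac sL\Big)\exp\bigg(\sum_{k=1}^6P_k(\ell_k(s))\bigg).
\]
We use \eqref{eq:means} in \eqref{eq:mellin} and integrate by parts $N$ times in $s_1$. There are no boundary terms, by the decay of $U^*$. The result is
\begin{equation}\label{eq:parts}
    \frac{\mathcal C}{XL^{z+z'+\kappa-1}}=\frac1{(2\pi i)^3}\int_{(1)^3}e^{s_1}\tilde F(s_2)\tilde G(s_3)\Big(-\frac{\partial}{\partial s_1}\Big)^NY_L(s)\,ds.
\end{equation}

We next bound the integrand uniformly in $L$. Put $B=|s_2s_3|\ge1$. By Lemma \ref{lem:primes}, the exponential in $Y_L$ is $\ll(B|s_1|)^C$ for a constant $C$. The three forms involving $s_1$ satisfy $|s_1|/B\ll|\ell_k(s)|\ll B|s_1|$, so the same lemma gives
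\[
    \frac{\partial^j}{\partial s_1^j}P_k(\ell_k(s))\ll_jB^{2j+1}|s_1|^{-j}\Big(1+\frac{|s_1|}L\Big)^{j+1}\qquad(j\ge1).
\]
By Cauchy's estimates, for $j\ge0$ and every $A$,
\[
    \frac{\partial^j}{\partial s_1^j}\bigg(U^*\Big(1+\frac{s_1}L\Big)H\Big(\frac sL\Big)\bigg)
    \ll_{j,A}L^{-j}\Big(1+\frac{|s_1|}L\Big)^{-A-j}\le|s_1|^{-j}\Big(1+\frac{|s_1|}L\Big)^{-A}.
\]
The product and chain rules now show that
\[
    \frac{\partial^N}{\partial s_1^N}Y_L(s)\ll_NB^{C+3N}|s_1|^{C-N}.
\]
Since $C$ does not depend on $N$, we may take $N\ge C+2$. The rapid decay of $\tilde F$ and $\tilde G$ then allows us to apply dominated convergence in \eqref{eq:parts}.

By Lemma \ref{lem:primes}, there is a constant $c_0\ne0$ such that $Y_L(s)\to c_0\prod_k\ell_k(s)^{-a_k}$ locally uniformly for $\Re s_i>0$. The derivatives therefore converge as well. We conclude that
\[
    \mathcal C=(c_0J+o(1))XL^{z+z'+\kappa-1},
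\]
where
\begin{equation}\label{eq:J}
    J=\frac1{(2\pi i)^3}\int_{(1)^3}e^{s_1}\tilde F(s_2)\tilde G(s_3)\Big(-\frac{\partial}{\partial s_1}\Big)^N\prod_{k=1}^6\ell_k(s)^{-a_k}\,ds.
\end{equation}

\subsection{Nonvanishing of the constant}

Keep $a_2=-\iota$, but regard $a_1,a_3,a_4,a_5,a_6$ as complex variables. When they lie in a bounded set and $N$ is large enough, the integral \eqref{eq:J} converges absolutely and uniformly. Integration by parts shows that it does not depend on such $N$. Hence $J$ is an entire function of these five variables. We evaluate it where all five have real part greater than $2$; there we may take $N=0$.

The function $s_2^{\iota}\tilde F(s_2)$ is the transform of $F_1=(-1)^\iota F^{(\iota)}$. For $k=3,4,5,6$ we insert
\[
    \ell_k(s)^{-a_k}=\frac1{\Gamma(a_k)}\int_0^\infty e^{-\ell_k(s)x_k}x_k^{a_k-1}\,dx_k.
\]
All the integrals converge absolutely. Those over $s_2$ and $s_3$ give $F_1(x_3+x_5+x_6)$ and $G(x_4+x_5+x_6)$. On the support of the first of these we have $x_3+x_6<1$, and the integral over $s_1$ gives
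\[
    \frac1{2\pi i}\int_{(1)}e^{s_1(1-x_3-x_6)}s_1^{-a_1}\,ds_1=\frac{(1-x_3-x_6)^{a_1-1}}{\Gamma(a_1)}.
\]
Change variables to $\theta=x_3+x_5+x_6$, $\rho=x_4+x_5+x_6$, $x=x_5$ and $y=x_6$. On the supports of $F$ and $G$ we have $\rho<\theta$, so the condition $x_3>0$ is automatic. Thus $\Gamma(a_1)\Gamma(a_3)J$ equals
\[
    \iint F_1(\theta)G(\rho)\iint_{\substack{x,y>0\\x+y<\rho}}h(\theta;x,y)\,
    \frac{(\rho-x-y)^{a_4-1}x^{a_5-1}y^{a_6-1}}{\Gamma(a_4)\Gamma(a_5)\Gamma(a_6)}\,dx\,dy\,d\theta\,d\rho,
\]
where
\[
    h(\theta;x,y)=(1-\theta+x)^{a_1-1}(\theta-x-y)^{a_3-1}=\sum_{i,j\ge0}h_{ij}(\theta)x^iy^j.
\]
The function $h$ is holomorphic for complex $\theta,x,y$ with $|\theta-\frac12|<\frac1{20}$ and $|x|,|y|\le\frac15$, so $h_{ij}(\theta)\ll5^{i+j}$. We integrate term by term using Dirichlet's integral, and then integrate by parts in $\theta$. Writing $\lambda=a_4+a_5+a_6$ and $(a)_i=a(a+1)\cdots(a+i-1)$, we obtain
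\begin{equation}\label{eq:Jformula}
    J=\frac1{\Gamma(a_1)\Gamma(a_3)}\iint F(\theta)G(\rho)\rho^{\lambda-1}\mathcal K(\theta,\rho)\,d\theta\,d\rho,
\end{equation}
where
\[
    \mathcal K(\theta,\rho)=\frac{\partial^\iota}{\partial\theta^\iota}\sum_{i,j\ge0}h_{ij}(\theta)\frac{(a_5)_i(a_6)_j}{\Gamma(\lambda+i+j)}\rho^{i+j}.
\]
Uniformly for the $a_k$ in any bounded subset of $\CC$, we have $h_{ij}(\theta)\ll5^{i+j}$ and
\[
    \frac{(a_5)_i(a_6)_j}{\Gamma(\lambda+i+j)}\ll(1+i+j)^{O(1)}\frac{i!\,j!}{(i+j)!}\le(1+i+j)^{O(1)}.
\]
So $\mathcal K$ is holomorphic for $|\theta-\frac12|<\frac1{20}$ and $|\rho|<\frac15$, and entire in the five parameters. By analytic continuation, \eqref{eq:Jformula} holds for all values of these parameters.

Now return to the values \eqref{eq:means}, for which $\lambda=\kappa>0$. We have $a_1=z$, while $a_3=z'$ if $\iota=0$ and $a_3=z$ if $\iota=1$. By hypothesis, then, $1/(\Gamma(a_1)\Gamma(a_3))\ne0$. Furthermore,
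\[
    \mathcal K(\theta,0)=\frac1{\Gamma(\kappa)}\frac{d^\iota}{d\theta^\iota}\Big((1-\theta)^{a_1-1}\theta^{a_3-1}\Big).
\]
This is not identically zero. That is clear if $\iota=0$. If $\iota=1$, the function being differentiated is $(\theta(1-\theta))^{z-1}$, which is not constant because $z-1=z'\ne0$.

It follows that the holomorphic function $\mathcal K$ cannot vanish throughout the real rectangle
\[
    \Big(\frac12+\delta,\frac12+2\delta\Big)\times\Big(\frac1{100},\frac1{50}\Big).
\]
Choose a point $(\theta_0,\rho_0)$ in it with $\mathcal K(\theta_0,\rho_0)\ne0$. Take $F$ and $G$ nonnegative, of integral $1$, and supported sufficiently close to $\theta_0$ and $\rho_0$. Then \eqref{eq:Jformula} shows that $J\ne0$, and Proposition \ref{prop:corr} holds with $c=c_0J$. \qed

\end{document}
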